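\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{A Genericity Criterion for Unramified Representations of Metaplectic Covering Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G^{(r)}$ be an $r$-fold cover of a split reductive $p$-adic group, with $q\equiv1\pmod{2r}$. For every $G$, $r$ and unramified character $\chi$, we decide whether the unramified subrepresentation of $Ind_{B^{(r)}}^{G^{(r)}}\chi\delta_B^{1/2}$ has a nonzero Whittaker function. When the center of $G$ is connected, this happens exactly when a fixed power of a nilpotent element attached to $\chi$ vanishes. As an application we prove Ginzburg's conjecture on non-generic unramified representations for $GL_n^{(r)}$, for all $n$ and $r$. We disprove it for $G_2^{(2)}$ and for covers of types $B,C,D,E$ and $F$.
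\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be a $p$-adic field with uniformizer $\varpi$ and residue field of order $q$. Let $G$ be a split connected reductive group over $F$, with Borel subgroup $B=TU$ and root system $\Phi$. By the Casselman--Shalika formula \cite{C-S}, the Whittaker function of the unramified vector in $Ind_B^G\chi\delta_B^{1/2}$ vanishes identically if and only if $\chi(\alpha^\vee(\varpi))=q$ for some positive root $\alpha$.

Now let $G^{(r)}$ be an $r$-fold metaplectic cover. Throughout we assume $q\equiv1\pmod{2r}$. Let $f_\chi$ be the unramified vector in $Ind_{B^{(r)}}^{G^{(r)}}\chi\delta_B^{1/2}$, and let $\pi_\chi$ be the subrepresentation it generates. This representation may be reducible, and it depends on $\chi$ and not only on its Weyl orbit. Every irreducible unramified representation is of this form. We call $\pi_\chi$ \emph{generic} if one of the functions
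\begin{equation}\label{whit}
W_\eta(g)=\int_U f_\chi(\eta w_0xg)\psi_U(x)\,dx,\qquad \eta\in T_0^{(r)}\backslash T^{(r)},
\end{equation}
is nonzero. The notation is explained in Section \ref{basic}. Ginzburg \cite{Gi} raised the following question.

\begin{problem}\label{prob}
For which $\chi$ does $\pi_\chi$ fail to be generic?
\end{problem}

The dual group $G^\vee$ of the cover has roots $\ta=r_\alpha\alpha^\vee$ for certain divisors $r_\alpha$ of $r$, and $\chi$ defines a point $s$ of its maximal torus. Suppose that $\ta(s)=q$ for all simple roots of a standard Levi subgroup $M$. Then the analogue $\pi^M_\chi$ of $\pi_\chi$ for $M^{(r)}$ is called a Theta representation, and is denoted by $\Theta_M$.

\begin{conjecture}[\cite{Gi}]\label{conj}
The representation $\pi_\chi$ is not generic if and only if it embeds in a representation parabolically induced from a non-generic $\Theta_M$.
\end{conjecture}

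Ginzburg excluded the covers $Sp_{2n}^{(2)}$, $SO_{2n+1}^{(2)}$, $F_4^{(2)}$ and $G_2^{(3)}$ from the Conjecture. He proved it for $GL_n^{(r)}$ with $r\ge n-1$ and for $G_2^{(r)}$ with $r\ge4$. For $G_2^{(2)}$ he was left with two characters that he could not decide.

To state our answer to Problem \ref{prob}, put
$$V_\chi=\bigoplus_{\alpha>0,\ \ta(s)=q}\mathfrak g^\vee_{\ta}.$$
Assume first that $\Phi$ is irreducible, and let $m$ be the value of $r_\alpha$ on the long roots. If $r_\alpha=m$ for all $\alpha$, call a nilpotent element $e\in\mathfrak g^\vee$ \emph{small} if
$$(\ad e)^{2m}=0.$$
Otherwise $r_\alpha$ takes the value $d=m/2$ or $d=m/3$ on the short roots. In that case call $e$ small if $e^{2d}=0$ in the representation whose highest weight is the highest short root of $G^\vee$. For general $\Phi$, impose this condition on each simple factor.

\begin{theorem}\label{th1}
Suppose that the center of $G$ is connected or, more generally, that $G^{(r)}$ is saturated in the sense of Section \ref{basic}. Then $\pi_\chi$ is generic if and only if every element of $V_\chi$ is small.

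For an arbitrary cover, every element of $V_\chi$ is small if and only if $\pi_\chi$ becomes generic after $s$ is multiplied by a suitable central element of $G^\vee$.
\end{theorem}

The central element matters already for the double cover of $SL_2$. The next Theorem keeps track of it. Let $u$ be the compact part of $s$, and let $L$ be the connected centralizer of $u$ in $G^\vee$. Let $Y^{sc}$ be the coroot lattice of $G$, and $\Lambda$ the weight lattice of the maximal torus of $G^\vee$. For a character $t$ of $Y^{sc}$ with $t(\ta)=\ta(u)$ for all $\alpha$, put
$$\Phi_t=\{\ta:\ t(\alpha^\vee)=1\},\qquad \Delta_t=\prod_{\ta\in\Phi_t,\ \alpha>0}\ta .$$
The translates of the polynomial $\Delta_t$ under the Weyl group of $L$ span the Springer representation of a nilpotent orbit $O_t$ of $L$; see Section \ref{springer}.

\begin{theorem}\label{th2}
For every cover, $\pi_\chi$ is generic if and only if $V_\chi\subset\overline{O_t}$ for some character $t$ of $Y^{sc}$ which agrees with $u$ on $Y^{sc}\cap\Lambda$.
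\end{theorem}

These criteria let us test Conjecture \ref{conj}.

\begin{theorem}\label{th3}
Let $G^{(r)}$ be saturated and $\Phi$ irreducible.

{\rm (a)} The Conjecture holds in type $A$. For $G=GL_n$, the representation $\pi_\chi$ is not generic if and only if there are indices $i_0<i_1<\dots<i_m$ with
$$\chi_{i_{k-1}}\chi_{i_k}^{-1}(\varpi^m)=q\qquad(1\le k\le m).$$
In that case one can take $M\simeq GL_{m+1}\times GL_1^{n-m-1}$.

{\rm (b)} Let $m\ge2$. In types $B_n,C_n$ $(n\ge2)$ and $D_n$ $(n\ge4)$ the Conjecture holds for positive real $\chi$. It fails for some $\chi$ exactly in the following cases:
\begin{itemize}
\item $B_n$, with $m$ even and $n\ge m/2+1$;
\item $C_n$, with $m$ odd and $n\ge(m+3)/2$, or with $m\equiv2\pmod4$ and $n\ge m/2+1$;
\item $D_n$, with $m$ even and $n\ge m+2$.
\end{itemize}

{\rm (c)} The Conjecture fails for a positive real $\chi$ in type $G_2$ with $m=2$, in type $F_4$ with $m=7$, in type $E_6$ with $m=8$, in type $E_7$ with $m=12,13$, and in type $E_8$ with $18\le m\le23$.
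\end{theorem}

In particular, both of the undecided characters of $G_2^{(2)}$ turn out to be counterexamples. Proposition \ref{levi} gives a corrected form of the Conjecture, valid for all saturated covers. In types $F_4$ and $E_n$ we do not list all the degrees for which the original form holds.

We recall the closest earlier results. The genericity of Theta representations was studied in \cite{K-P} and \cite{Gao1}. Gao \cite{Gao2} computed Whittaker dimensions for regular $\chi$ whose reducibility roots are simple, and obtained a refinement of Conjecture \ref{conj} for such $\chi$. Gao, Gurevich and Karasiewicz \cite{G-G-K} described the Iwahori component of the Gelfand--Graev representation. It follows that all Iwahori-spherical representations are generic in large degree; see also \cite{Ka}. For the Kazhdan--Patterson and Savin covers of $GL_n$, the generic irreducible representations are classified in \cite{G-W-Z}.

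For general $G$, Gao and Wang \cite{G-W} proved the upper bound on wave front sets conjectured in \cite{G-L-L-S}, for irreducible Iwahori-spherical representations with positive real Satake parameter and for large residue characteristic. This gives a necessary condition for genericity. They also showed that the bound is attained in type $A$ and in a number of other cases. Theorems \ref{th1} and \ref{th2} give a necessary and sufficient condition in every type, for every Satake parameter, and for reducible $\pi_\chi$ as well.

The proof has three steps. In Section \ref{hecke} we deform $q$ to $1$ in the metaplectic Casselman--Shalika formula, and reduce Problem \ref{prob} to a question about the polynomials $\Delta_t$. The module structure used there is a version of the one in \cite{S-S-V} and \cite{G-G-K}, and the deformation is a concrete form of Lusztig's reduction \cite{L2}. In Section \ref{springer} we answer the question in the cohomology of Springer fibers. For linear groups, the use of the dual flag variety to study Whittaker functions goes back to Reeder \cite{Re}. In Section \ref{small} we show, with no case analysis, that the closures of the $O_t$ make up the set of small elements. This set was studied by Arakawa \cite{Ar} in connection with affine vertex algebras, and it is related to affine Weyl group cells in \cite{S-Y-Z}.

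\section{Basic Definitions and Notations}\label{basic}

Let $Y$ be the cocharacter lattice of $T$. Let $W$ be the Weyl group, $w_0$ its longest element, and $\rho$ half the sum of the positive coroots. The cover $G^{(r)}$ is the one attached in \cite{M} to a $W$-invariant quadratic form $Q:Y\to\Z$, with bilinear form $B_Q$. It splits over the standard maximal compact subgroup $K$. Put
$$\Lambda=\{y\in Y: B_Q(y,Y)\subset r\Z\},\qquad r_\alpha=r/\gcd(r,Q(\alpha^\vee)),$$
and let $\Lambda^{sc}$ be the lattice spanned by the $\ta$. The group $G^\vee$ has maximal torus $T^\vee=Hom(\Lambda,\C^*)$, roots $\ta$ and coroots $\alpha/r_\alpha$. We write $\mathfrak t$ for the Lie algebra of $T^\vee$ and $S$ for the ring of polynomials on $\mathfrak t$.

The maximal abelian subgroup $T_0^{(r)}$ of $T^{(r)}$ is generated by $\mu_r$, $T\cap K$ and the $\varpi^\lambda$ with $\lambda\in\Lambda$. An unramified genuine character $\chi$ of it corresponds to $s\in T^\vee$, where $\lambda(s)=\chi(\varpi^\lambda)$. We write $s=uq^\nu$, with $u$ compact and $\nu\in\mathfrak t$ real. We denote by $\Phi_L$, $W_L$ and $\mathfrak l$ the roots, the Weyl group and the Lie algebra of $L$. Thus $V_\chi$ is spanned by the positive root spaces of $L$ on which $\nu$ equals $1$.

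The connected centralizer $L_\nu$ of $s$ has finitely many orbits on the $q$-eigenspace of $\Ad(s)$. One of them meets $V_\chi$ in a dense set. If $e\in V_\chi$ lies in this orbit, we call $(s,e)$ a \emph{parameter} of $\chi$.

The character $\psi_U$ is built from an additive character of $F$ whose conductor is the ring of integers. The associated Gauss sums $g_j$, $j\in\Z/r$, satisfy $g_0=-1$, and $g_jg_{-j}=q$ for $j\neq0$. For even $r$ we have $g_{r/2}=\pm\sqrt q$, and the sign changes when $\varpi$ is multiplied by a non-square unit. We choose $\varpi$ so that $g_{r/2}=-\sqrt q$. Theorem \ref{th2} refers to this normalization of $s$.

Following \cite{Gao2}, the cover is \emph{saturated} if $Y^{sc}\cap\Lambda=\Lambda^{sc}$. This property passes to Levi subgroups. It holds if $G$ has connected center. Indeed, $Y$ then contains vectors $y_\alpha$ dual to the simple roots, and $B_Q(\sum k_\beta\beta^\vee,y_\alpha)=k_\alpha Q(\alpha^\vee)$.

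On a simple factor, let $\gamma^\vee$ be the highest coroot, put $d=r_\gamma$, and let $R$ be the irreducible representation of $\mathfrak g^\vee$ with highest weight $\tilde\gamma$. Its nonzero weights are the roots $\ta$ of that factor with $r_\alpha=d$, each with multiplicity one. By definition, $e$ is small if $e^{2d}R=0$ on every factor. This is a closed condition. If $h\in\mathfrak t$ is the neutral element of an $\mathfrak{sl}_2$-triple through $e$, it is equivalent to
\begin{equation}\label{alc}
|\langle h/2,\alpha^\vee\rangle|<1\qquad\text{for all }\alpha\in\Phi .
\end{equation}

Finally, let $\ell$ be the ratio of the squared root lengths on a simple factor. Put $c_\alpha=\ell$ if $\alpha$ is long and $r_\alpha$ is constant on that factor, and $c_\alpha=1$ otherwise. Then $c_\alpha$ is prime to $r_\alpha$, and $c_\alpha r_\alpha$ is proportional to $|\alpha|^2$ on each factor. Hence there is a linear map $\iota:\R\Phi\to Y^{sc}\otimes\R$ with
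\begin{equation}\label{iota}
\iota(\alpha/r_\alpha)=c_\alpha\alpha^\vee,\qquad \langle\alpha,\iota\xi\rangle=c_\alpha\langle\xi,\ta\rangle .
\end{equation}

\section{The Whittaker Functions}\label{hecke}

Let $A=\C[\Lambda]$, with basis $z^\lambda$. Let $\M$ be the free $A$-module with $\C$-basis $z^y$, $y\in\rho+Y$. Take $v>0$ and numbers $g_j$ with $g_0=-1$, and $g_jg_{-j}=v^{-1}$ for $j\ne0$. For $\alpha$ simple and $j=\langle\alpha,y\rangle$, put
\begin{equation}\label{DL}
T_\alpha z^y=v\,g_{jQ(\alpha^\vee)}\,z^{w_\alpha y}+(1-v)\frac{z^{-\lfloor (j-1)/r_\alpha\rfloor\ta}-1}{1-z^{\ta}}\,z^y .
\end{equation}
These are the metaplectic Demazure--Lusztig operators of \cite{C-G-P}, written as in \cite[\S4]{P-P} and shifted by $\rho$. They satisfy the braid relations and $(T_\alpha+1)(T_\alpha-v)=0$, by \cite[\S3]{C-G-P}. Formula \eqref{DL} also gives
$$T_\alpha f-w_\alpha(f)T_\alpha=(v-1)\frac{f-w_\alpha f}{1-z^{\ta}}\qquad(f\in A).$$
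So $\M$ is a module over the affine Hecke algebra $H=\bigoplus_wAT_w$ defined by these relations. Put $\mathbf 1=\sum_wT_w$.

We use the metaplectic Casselman--Shalika formula \cite[\S15]{M} in the following form (\cite[\S6]{C-G-P}, see also \cite{P-P}). Take $v=q^{-1}$ and let the $g_j$ be the Gauss sums. For dominant $\lambda\in Y$, expand $\mathbf 1z^{\lambda+\rho}$ in a monomial $A$-basis of $\M$ and evaluate the coefficients at $w_0s$. Up to nonzero factors, the results are the numbers $W_\eta(\varpi^\lambda)$. These numbers determine the functions \eqref{whit}.

By our choice of $\varpi$, we can join these values of $(v,g_j)$ to $v=1$, $g_j=-1$ by a continuous path of allowed values. We fix such a path, with $v=\exp(-k)$ and $0\le k\le\log q$. At $k=0$ the algebra $H$ is the group algebra of $\widetilde W=\Lambda\rtimes W$, and $T_wz^y=\mathrm{sgn}(w)z^{wy}$.

The map $f\mapsto\mathbf 1f$ identifies $A$ with the right module $\mathbf 1H$, on which
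\begin{equation}\label{poly}
f\cdot T_\alpha=vf+\frac{1-vz^{\ta}}{1-z^{\ta}}(w_\alpha f-f).
\end{equation}
Let $I_s$ be the largest submodule of $A$ all of whose elements vanish at $s$.

\begin{proposition}\label{proj}
Along the path we have $\M\simeq\bigoplus_yH\mathbf e_y$, for idempotents $\mathbf e_y$ which depend continuously on $k$. The representation $\pi_\chi$ is generic if and only if $(A/I_s)\otimes_H\M\ne0$ at $v=q^{-1}$.
\end{proposition}

\begin{proof}
From each $\widetilde W$-orbit in $\rho+Y$ choose a point $y$ in the closed alcove, given by $0\le\langle\alpha,y\rangle\le r_\alpha$ for all $\alpha>0$. By \eqref{DL}, $T_\alpha z^{y'}$ is a nonzero multiple of $z^{w_\alpha y'}$ whenever $0\le\langle\alpha,y'\rangle\le r_\alpha$. Following a reduced word for $w$, we get
$$z^\lambda T_wz^y\in\C^*z^{\lambda+wy}.$$
Hence $\M=\bigoplus_yHz^y$.

The elements $T_\alpha^{-1}$ and $z^\lambda$ satisfy the usual Bernstein relations with parameter $v^{-1}$. Let $\mathbf T_x$, $x\in\widetilde W$, be the corresponding Iwahori--Matsumoto basis. If $x=(\lambda,w)$ has length zero, or is a simple reflection outside $W$, then $\mathbf T_x$ is a power of $v^{1/2}$ times $z^\lambda T_w$. The stabilizer $\widetilde W_y$ is finite, and it is generated by simple reflections and elements of length zero. So the $\mathbf T_x$ with $x\in\widetilde W_y$ span a subalgebra, which acts on $z^y$ by a character $\epsilon$.

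The idempotent $\mathbf e_y$ of $\epsilon$ is a positive multiple of $\sum_xv^{l(x)}\epsilon(\mathbf T_{x^{-1}})\mathbf T_x$, and it is continuous in $k$. The natural map $H\mathbf e_y\to Hz^y$ is onto. Both sides are projective $A$-modules of rank $|W|/|\widetilde W_y|$; for the left side this is clear at $k=0$ and follows in general by continuity. Hence the map is an isomorphism.

Next, $\mathbf 1T_\alpha=v\mathbf 1$. If $\langle\alpha,y\rangle=0$, this gives $\mathbf 1z^y=0$. If $\langle\alpha,y\rangle>0$, then \eqref{DL} expresses $\mathbf 1z^{w_\alpha y}$ through $\mathbf 1z^y$ and terms $\mathbf 1z^{y'}$ with $y'$ strictly between $y$ and $w_\alpha y$. By induction, the $\mathbf 1z^{\lambda+\rho}$ with $\lambda$ dominant span $\mathbf 1\M$.

Let $\mathfrak m\subset A$ be the ideal of $w_0s$. We conclude that $\pi_\chi$ is not generic if and only if $\mathbf 1\M\subset\mathfrak m\M$. This says that every $\mathbf e_y$ kills the image of $\mathbf 1H$ in $H/\mathfrak mH$.

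It remains to identify this image with $A/I_s$. Consider the functional on $H/\mathfrak mH$ given by the coefficient of $T_{w_0}$. It vanishes on no nonzero submodule: if $T_w$ is a longest term of a vector, multiply by $T_{w^{-1}w_0}$. Its value on $\mathbf 1f$ is $(w_0f)(w_0s)=f(s)$. Hence the kernel of $A\to H/\mathfrak mH$ is $I_s$.
\end{proof}

For a simple root $\beta$ of $L$, define an operator on $S$ by
\begin{equation}\label{graded}
\sigma_\beta=1+\frac{\beta-1}{\beta}(w_\beta-1).
\end{equation}
Let $J_\nu$ be the largest ideal of $S$ which is stable under these operators and vanishes at $\nu$. We write $\gr J_\nu$ for the ideal of its top degree forms.

\begin{proposition}\label{red}
{\rm (a)} The representation $\pi_\chi$ is generic if and only if $\Delta_t\notin\gr J_\nu$ for some character $t$ of $Y$ which extends $u$.

{\rm (b)} We have $I_{ws}=I_s$ if $w\Phi_L^+$ consists of positive roots. We also have $I_{ws}=I_s$ if $w\in W_L$ and $J_{w\nu}=J_\nu$.
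\end{proposition}

\begin{proof}
Let $\mathcal A$ be the ring of polynomial functions on $Wu\times\mathfrak t$. It is a sum of copies of $S$ indexed by $u'\in Wu$. For $\alpha$ simple, let $\sigma_\alpha$ act as $w_\alpha$ on the summands with $\ta(u')\ne1$, and by \eqref{graded} with $\beta=\ta$ on the others. Let $\mathcal I=\bigoplus\mathcal I_{u'}$ be the largest ideal which is stable under all $\sigma_\alpha$ and vanishes at $(u,\nu)$. The $\sigma_\alpha$ commute with the $W$-invariant functions. So $\Sigma=\mathcal A/\mathcal I$ is finite dimensional and supported on $W(u,\nu)$.

For $k>0$, the map $(u',\xi)\mapsto u'\exp(k\xi)$ identifies the completion of $\mathcal A$ along $W(u,\nu)$ with the completion of $A$ along the orbit of $u\exp(k\nu)$. By \eqref{poly}, $T_\alpha$ becomes $v+c\cdot(\sigma_\alpha-1)$, where
$$c=\frac{1-\ta(u')\exp(k(\ta-1))}{1-\ta(u')\exp(k\ta)}\qquad\text{or}\qquad c=\frac{1-\exp(k(\ta-1))}{1-\exp(k\ta)}\cdot\frac{\ta}{\ta-1},$$
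according as $\ta(u')\neq1$ or $\ta(u')=1$. Since $\nu$ is real and $u'$ is compact, $c$ is a unit of the completion. It extends continuously to $k=0$, with value $1$.

Thus an ideal is stable under $T_\alpha$ if and only if it is stable under $\sigma_\alpha$, and $A/I_{u\exp(k\nu)}=\Sigma$ for every $k>0$. The action of $H$ on this fixed space is continuous up to $k=0$. In the limit the $\sigma_\alpha$ define an action $w\mapsto\sigma_w$ of $W$ on $\mathcal A$, and $z^\lambda$ acts by $\lambda(u')$. The rank of a continuous family of idempotents is constant. By Proposition \ref{proj}, $\pi_\chi$ is therefore generic if and only if $\Sigma\otimes_H\M\neq0$ at $k=0$.

At $k=0$ the algebra $H$ acts on $\Sigma$ through a semisimple quotient, and $\sigma_\alpha-w_\alpha$ lowers degrees. So we may replace $\Sigma$ by $\mathcal A/\gr\mathcal I$, with the ordinary action of $W$. The module $\M$ is free of rank one over $\C[Y]$. Let $\M(t)$ be its fiber at a character $t$ of $Y$, and let $W_t$ be the stabilizer of $t$ in $W$. Then $\Sigma\otimes_H\M$ is nonzero if and only if, for some $t$ extending $u$,
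\begin{equation}\label{inv}
\big((S/\gr\mathcal I_u)\otimes\M(t)\big)^{W_t}\neq0 .
\end{equation}

The Weyl denominator $z^\rho\prod_{\alpha>0}(1-z^{-\alpha^\vee})$ is a $W$-invariant element of $\M$. Its leading term at $t$ is a nonzero multiple of $\Delta_t\otimes z^\rho$, so this tensor is $W_t$-invariant. Any polynomial which transforms like $\Delta_t$ is anti-invariant under the reflections in $\Phi_t$, and hence is divisible by $\Delta_t$. So \eqref{inv} is equivalent to $\Delta_t\notin\gr\mathcal I_u$. For the same reason, it is equivalent to the occurrence of the sign character of $W(\Phi_t)$ in $S/\mathcal I_u$.

It remains to compute $\mathcal I_u$. If $w\Phi_L^+$ is positive, a reduced word for $w$ shows that $\sigma_w$ acts as $w$ on the summand $u$. This gives the first assertion of (b). For $\beta$ simple in $\Phi_L^+$ we can choose such a $w$ with $w\beta$ simple. It follows that $\sigma_{w_\beta}$ acts on the summand $u$ by \eqref{graded}.

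The stabilizer of $u$ is $W_L\rtimes\Gamma$, where $\Gamma$ preserves $\Phi_L^+$. Hence $\mathcal I_u=\bigcap_{\gamma\in\Gamma}\gamma J_\nu$, and $\mathcal I_u$ determines $\mathcal I$. This completes (b). The module $S/\mathcal I_u$ maps onto each $S/\gamma J_\nu$ and embeds in their sum. So it contains the sign character of $W(\Phi_t)$ if and only if one of them does. Since $\Gamma$ permutes the extensions $t$ of $u$, part (a) follows.
\end{proof}

\section{Springer Fibers}\label{springer}

Let $B_L$ be the standard Borel subgroup of $L$ and $\mathfrak n$ the nilradical of its Lie algebra. Put $\B=L/B_L$ and $\widetilde{\mathcal N}=L\times^{B_L}\mathfrak n$. Let $\B_e$ be the fiber over $e$ of the Springer map $\mu:\widetilde{\mathcal N}\to\mathfrak l$. Let $c\in\C^*$ act on $\mathfrak l$ by $c^{-1}$. Then $H^*_{L\times\C^*}(\widetilde{\mathcal N})=S[\kappa]$, where a weight is the Chern class of the associated line bundle. We use four known results.

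(S1) The equivariant Borel--Moore homology of $Z=\widetilde{\mathcal N}\times_{\mathfrak l}\widetilde{\mathcal N}$ acts on $S[\kappa]$ by convolution. It is generated as an algebra by $S[\kappa]$ and $W_L$. The group $W_L$ acts through the Springer action on $\mu_*\C$, and $w_\beta$ acts by $1+\frac{\beta-\kappa}{\beta}(w_\beta-1)$. See \cite{L1} and \cite{C-G}.

(S2) Equivariantly, $\mu_*\C=\bigoplus_EE\otimes IC(O,\mathcal L)[-2d_O]$. Here $E$ runs over the irreducible representations of $W_L$, the pairs $(O,\mathcal L)$ are distinct, $d_O=\dim\B_e$ for $e\in O$, and $IC$ starts in degree zero. Every orbit $O$ occurs with the trivial local system, and we call the corresponding representation $E_O$. See \cite{B-M}.

(S3) The homology of $\B_e$ is spanned by algebraic cycles. The same holds for the fixed locus in $\B_e$ of a semisimple element which rescales $e$. See \cite{D-L-P}.

(S4) Let $\Psi\subset\Phi_L$ be the set of roots whose coroots are integral on a given real weight. The $W_L$-span of $\prod_{\beta\in\Psi^+}\beta$ is irreducible. It occurs in $S$ once in degree $|\Psi^+|$ and not in lower degrees, and it is isomorphic to $E_O$ for some $O$. See \cite[\S11.2]{Ca} and \cite{L3}.

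Let $\mathcal T$ be the finite set of characters of $Y^{sc}$ which agree with $u$ on $\Lambda^{sc}$. Write $t\in\mathcal T$ as $\exp(2\pi i\xi)$ with $\xi\in\R\Phi$. For $\ta\in\Phi_L$ the number $\langle\xi,\ta\rangle$ is an integer, and it is divisible by $r_\alpha$ exactly when $\ta\in\Phi_t$. By \eqref{iota}, this happens exactly when $\langle\alpha/r_\alpha,\iota\xi\rangle\in\Z$. So (S4) applies to $\Phi_t$ and defines the orbit $O_t$.

Let $\A$ be the smallest subtorus of $T^\vee\times\C^*$ whose Lie algebra contains $(\nu,1)$. Its fixed space in $\mathfrak n$ is $V_\chi$. For $e\in V_\chi$, the module $H_\A^*(\B_e)$ is free over $H^*_\A(pt)$, by (S3). By the localization theorem, its specialization at $(\nu,1)$ is $H^*(\B_e^\A)$. Restriction and specialization thus give a map
$$\res_e:S\to H^*(\B_e^\A).$$

\begin{proposition}\label{ker}
If $(s,e)$ is a parameter of $\chi$, then $J_\nu=\ker\res_e$.
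\end{proposition}

\begin{proof}
By (S1) the kernel is an ideal stable under \eqref{graded}. Restriction to the base point of $\B$ is evaluation at $\nu$. Hence $\ker\res_e\subset J_\nu$.

Conversely, suppose that $\res_ef\ne0$. Regard $f$ as a cohomology class on $\B^\A$. By (S3) there is an irreducible subvariety $C\subset\B_e^\A$ with $\int_Cf\neq0$. The map $g\mapsto ge$ from $\{g\in L_\nu:ge\in V_\chi\}$ to $V_\chi$ is dominant. Choose an irreducible subvariety $X$ of its source which is dominant and generically finite over $V_\chi$. Let $\mathcal Y$ be the closure of the set of pairs $(gb,ge)$ with $g\in X$ and $b\in C$.

The general fiber of $\mathcal Y\to V_\chi$ is a finite union of translates $gC$. Since $L_\nu$ is connected, the integral of $f$ over this fiber is $N\int_Cf$ for some $N>0$.

Now $\mathcal Y$ lies in $Z_0=\{(b,x):x\in\mathfrak n,\ b\in\B_x\}$, which is the fiber of $Z$ over the base point of $\B$. The variety $Z_0$ is paved by vector bundles over the Bruhat cells. So the class $[\mathcal Y]\in H_*^\A(Z_0)$ lifts to an element $c$ of $H_*^{T^\vee\times\C^*}(Z_0)=H_*^{L\times\C^*}(Z)$.

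The convolution $c*f$ is the pushforward of $f\cap c$ to $\mathfrak n$. The torus $\A$ acts trivially on $\mathcal Y$, and the Borel--Moore homology of $V_\chi$ is spanned by its fundamental class. Therefore
$$(c*f)(\nu,1)=N\int_Cf\cdot\prod_{\beta\in\Phi_L^+,\ \beta(\nu)\ne1}(\beta(\nu)-1)\neq0 .$$
By (S1), $J_\nu$ is stable under $c$ once $\kappa$ is set equal to $1$. Hence $f\notin J_\nu$.
\end{proof}

\begin{proposition}\label{equiv}
Let $t\in\mathcal T$, and let $e\in\mathfrak l$ be nilpotent.

{\rm (a)} We have $e\in\overline{O_t}$ if and only if $\Delta_t\ne0$ in $H^*(\B_e)$.

{\rm (b)} If $(s,e)$ is a parameter of $\chi$, this is also equivalent to $\Delta_t\notin\gr J_\nu$.

{\rm (c)} Let $L'\supset T^\vee$ be a Levi subgroup of $L$ whose Lie algebra contains $e$, and let $\B'_e$ be its Springer fiber. Let $\Delta'_t$ be the product of the positive roots of $L'$ in $\Phi_t$. If $\Delta_t'\neq0$ in $H^*(\B'_e)$, then $e\in\overline{O_t}$.
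\end{proposition}

\begin{proof}
Put $O=O_t$. By (S2), $S[\kappa]$ contains the subspace $E_O\otimes IH^0(\overline O)$ in degree $d_O$. If $e\in\overline O$, this subspace restricts injectively to $H^*(\B_e)$. If $e\notin\overline O$, it restricts to zero, also in the equivariant cohomology of any group fixing $e$. Modulo $\kappa$ it is the copy of $E_O$ of lowest degree in $S$. So by (S4) it contains an element $\widetilde\Delta_t\equiv\Delta_t\pmod\kappa$. This proves (a).

If $e\notin\overline O$, then $\widetilde\Delta_t|_{\kappa=1}$ lies in $\ker\res_e=J_\nu$. Hence $\Delta_t\in\gr J_\nu$. Suppose instead that $e\in\overline O$, and let $f$ have top form $\Delta_t$. The homogenization of $f$ restricts to a homogeneous element of the free module $H_\A^*(\B_e)$, whose image in $H^*(\B_e)$ is nonzero. Such an element is part of a basis, so $\res_ef\ne0$. Thus $f\notin J_\nu$, which proves (b).

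For (c), let $D$ be the connected center of $L'$. It acts trivially on $\B_e'\subset\B_e$, so $H_D^*(\B'_e)=H^*_D(pt)\otimes H^*(\B'_e)$. A root outside $L'$ is nontrivial on $D$, and hence is not a zero divisor in this ring. So $\Delta_t\neq0$ in $H_D^*(\B_e)$. By the first paragraph this forces $e\in\overline O$.
\end{proof}

\section{The Small Orbits}\label{small}

\begin{proposition}\label{union}
A nilpotent element $e\in\mathfrak l$ is small if and only if $e\in\overline{O_t}$ for some $t\in\mathcal T$.
\end{proposition}

\begin{proof}
Suppose that $e$ is not small. Then on some simple factor there is a nonzero vector $a\in e^{2d}R$. Let $t=\exp(2\pi i\xi)\in\mathcal T$. Changing $\xi$ by an element of $\Z\Phi$, we may assume that $|\langle\xi,\alpha^\vee\rangle|\le1$ for all $\alpha$. Conjugation by $W_L$ does not change $O_t$, so we may also assume that $\xi$ is dominant for $L$.

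Let $P$ be the parabolic subgroup of $L$ defined by $\xi$, and $\mathfrak n_P$ its nilradical. Since $\xi$ is integral on $\Phi_L$, its eigenvalues on $\mathfrak n_P$ are at least $1$. Its eigenvalues on $R$ lie in $[-d,d]$. Hence the eigenspace $R_d$ is $P$-stable, and
\begin{equation}\label{top}
x^{2d}R\subset R_d\qquad(x\in\mathfrak n_P).
\end{equation}
The weights of $\mathfrak n/\mathfrak n_P$ are roots $\ta$ with $\langle\xi,\alpha^\vee\rangle=0$. The weights of $R_d$ are roots $\ta$ with $\langle\xi,\alpha^\vee\rangle=1$. Together they are distinct positive roots in $\Phi_t$. So $\Delta_t$ is divisible by the Euler class of the bundle on $\B$ associated with $(\mathfrak n/\mathfrak n_P)\oplus R_d$.

Over $\B_e$, the element $e$ gives a section of the first summand. The second summand is a subbundle of the trivial bundle $R$, and orthogonal projection of $a$ gives a continuous section of it. Where the first section vanishes, \eqref{top} shows that the second equals $a$. So the sum has a nowhere vanishing section over $\B_e$, and $\Delta_t=0$ in $H^*(\B_e)$. By Proposition \ref{equiv}(a), $e\notin\overline{O_t}$.

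Conversely, let $e$ be small. After conjugating in $L$, we may assume that $e$ is distinguished in a Levi subgroup $L'\supset T^\vee$, with neutral element $h\in\mathfrak t$ dominant for $L'$. Distinguished elements are even, so $\xi_0=h/2$ is integral on the roots of $L'$. Let $W'$ be the Weyl group of $L'$, and let $W_0$ be the stabilizer of $\xi_0$ in $W'$. For $\xi\in W'\xi_0$, the difference $\xi-\xi_0$ lies in the lattice spanned by the $\alpha/r_\alpha$. By \eqref{iota}, each $t\in\mathcal T$ therefore defines a function
$$\varphi_t(\xi)=t\big(\iota(\xi-\xi_0)\big),\qquad\xi\in W'\xi_0 .$$
If $\ta\in\Phi_t$ is a root of $L'$, then $\varphi_t$ is invariant under $w_\alpha$. Indeed, $\iota(\xi-w_\alpha\xi)=c_\alpha\langle\xi,\ta\rangle\alpha^\vee\in\Z\alpha^\vee$.

We claim that the $\varphi_t$ span the space of functions on $W'\xi_0$. The set $\mathcal T$ is a torsor under the dual group of $Y^{sc}/\Lambda^{sc}$. By linear independence of characters, it suffices to show that $\iota(\xi-\xi')\in\Lambda^{sc}$ implies $\xi=\xi'$. Expand $\xi-\xi'$ in the simple coroots $\alpha/r_\alpha$ of $G^\vee$. Since $c_\alpha$ is prime to $r_\alpha$, the assumption gives $\xi-\xi'\in\Z\Phi$. So $\xi'$ is fixed by an element of $\Z\Phi\rtimes W$ with translation part $\xi'-\xi$. The stabilizer of $\xi'$ is generated by the reflections in the walls $\langle\,\cdot\,,\alpha^\vee\rangle=j$ through $\xi'$. By \eqref{alc} all these walls have $j=0$. Hence $\xi=\xi'$, and the claim is proved.

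Let $N$ be the image of $S$ in $H^*(\B_e')$. It is a $W'$-module. The variety $\B'_e$ contains the flag variety of the centralizer of $h$ in $L'$, on which the product of the positive roots of that centralizer is nonzero. So $N$ contains the sign character of $W_0$. By Frobenius reciprocity, there is a nonzero $W'$-map from the functions on $W'\xi_0$ to $N\otimes\mathrm{sgn}$.

By the claim, some $\varphi_t$ has nonzero image. This image is a vector of $N$ which is anti-invariant under the reflections in the roots of $L'$ in $\Phi_t$. It lifts to an anti-invariant polynomial, which is divisible by $\Delta_t'$. Hence $\Delta_t'\ne0$ in $N$, and $e\in\overline{O_t}$ by Proposition \ref{equiv}(c).
\end{proof}

Let $M$ be a standard Levi subgroup, and let $M^\vee$ be the dual group of its cover. We shall use the fact that
\begin{equation}\label{her}
\text{a nilpotent $e\in\mathfrak m^\vee$ is small for $M$ if and only if it is small for $G$.}
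\end{equation}
One direction is clear from \eqref{alc}. For the other, apply Proposition \ref{union} to $M$ with $u=1$, and extend the resulting $t$ trivially on the remaining simple coroots. Proposition \ref{equiv}(a) for $M$ and Proposition \ref{equiv}(c) give $e\in\overline{O_t}$. So $e$ is small for $G$. A statement of this kind was verified case by case in \cite{S-Y-Z}.

\section{The proof of the Theorems}

\subsection{The proof of Theorems \ref{th1} and \ref{th2}}
A character of $Y^{sc}$ is the restriction of a character of $Y$ extending $u$ if and only if it agrees with $u$ on $Y^{sc}\cap\Lambda$. If $(s,e)$ is a parameter of $\chi$, then $e\in\overline{O_t}$ is equivalent to $V_\chi\subset\overline{O_t}$. Theorem \ref{th2} now follows from Propositions \ref{red}(a) and \ref{equiv}(b).

For a saturated cover, the characters in Theorem \ref{th2} are all the elements of $\mathcal T$. So Proposition \ref{union} gives the first part of Theorem \ref{th1}. In general, any $t\in\mathcal T$ extends to a unitary character of $Y$, whose restriction to $\Lambda$ differs from $u$ by a central element of $G^\vee$. Central elements change neither $V_\chi$ nor $\mathcal T$. This gives the second part.

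\subsection{The corrected Conjecture}

\begin{proposition}\label{levi}
{\rm (a)} If $\chi$ and $\chi'$ have $G^\vee$-conjugate parameters, then $\pi_\chi\simeq\pi_{\chi'}$.

{\rm (b)} Let $G^{(r)}$ be saturated. Then $\pi_\chi$ is not generic if and only if it embeds in a representation parabolically induced from a non-generic $\pi^M_{\chi'}$ whose parameter lies in no proper Levi subgroup of $M^\vee$.
\end{proposition}

\begin{proof}
By \cite{Sa} and \cite{G-G-K}, the genuine Iwahori--Hecke algebra of $G^{(r)}$ is $H$ with $v=q^{-1}$, the $T_\alpha^{-1}$ being the standard generators. Taking Iwahori invariants is an equivalence of categories on the block of the unramified principal series. It sends $Ind_{B^{(r)}}^{G^{(r)}}\chi\delta_B^{1/2}$ to $Hom_A(H,\C_s)$. Hence it sends $\pi_\chi$ to the image of the polynomial module, which is $A/I_s$. Here we pass to left modules by the anti-involution fixing $A$ and the $T_\alpha$. In particular, by Proposition \ref{proj}, genericity depends only on the isomorphism class of $\pi_\chi$.

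An element of $G^\vee$ carrying $s$ to $s'\in T^\vee$ has the form $\dot wg$, with $g\in L$ and $w\Phi_L^+$ positive. The element $\dot w$ preserves the notion of parameter, and $w$ does not change the ideal, by Proposition \ref{red}(b). So we may assume that the parameters are conjugate under $L$. Then $J_\nu=J_{\nu'}$ by Proposition \ref{ker}, and $I_s=I_{s'}$ by Proposition \ref{red}(b). This proves (a).

For (b) we use the choice of parabolic familiar from the Kazhdan--Lusztig classification. Let $(s,e)$ be a parameter of $\chi$. Choose a triple $(e,h,f)$ in $\mathfrak l$ such that $\zeta=\nu-h/2$ commutes with it. Let $M^\vee$ be a minimal Levi subgroup containing $s$ and the triple. By minimality, $\zeta$ is central in $\mathfrak m^\vee$. Choose a parabolic subgroup $P^\vee$ with Levi part $M^\vee$, such that the eigenvalues of $\zeta$ on its Lie algebra $\mathfrak p$ are at most $0$.

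We have $\mathfrak p=[e,\mathfrak p]\oplus\ker(\ad f|_{\mathfrak p})$, and the eigenvalues of $\nu$ on the second summand are at most $0$. So the orbit of $e$ under the centralizer of $s$ in $P^\vee$ is open in the $q$-eigenspace of $\Ad(s)$ on $\mathfrak p$.

Now take \emph{any} Borel subgroup $B'\subset P^\vee$ which contains $s$ and whose Lie algebra contains $e$. Conjugating $B'$ to the standard Borel subgroup and $s$ into $T^\vee$, we get a character $\chi'$. By the openness just shown, the conjugate of $(s,e)$ is a parameter of $\chi'$, both for $G$ and for $M$. By (a) and induction in stages,
$$\pi_\chi\simeq\pi_{\chi'}\subset Ind_{P^{(r)}}^{G^{(r)}}\pi^M_{\chi'}\delta_P^{1/2}.$$
If $\pi_\chi$ is not generic, then neither is $\pi^M_{\chi'}$, by Theorem \ref{th1} and \eqref{her}.

Conversely, suppose that $\pi_\chi$ embeds in the representation induced from some non-generic $\pi^M_{\chi'}$. Then $\pi_\chi\simeq\pi_{\chi'}$, and $V_{\chi'}$ contains an element which is not small. So $\pi_\chi$ is not generic.
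\end{proof}

The last paragraph also gives the ``if'' part of Conjecture \ref{conj}. For the rest of the paper the cover is saturated. By Theorem \ref{th1} and \eqref{her}, $\Theta_M$ is generic if and only if the regular nilpotent element of $\mathfrak m^\vee$ is small. We keep the notation $M^\vee$ and $B'$ from the above proof.

\subsection{The proof of Theorem \ref{th3} in the case $G=GL_n$}
In type $A$ the minimality of $M^\vee$ means that $e$ is regular in $\mathfrak m^\vee$. So $\pi^M_{\chi'}$ is a Theta representation, and the Conjecture follows from Proposition \ref{levi}.

A nilpotent matrix is small exactly when $e^m=0$. For $GL_n$, the space $V_\chi$ is spanned by the matrix units $E_{ij}$ with $i<j$ and $\chi_i\chi_j^{-1}(\varpi^m)=q$. It contains a matrix with $e^m\neq0$ exactly when there is a chain as in the Theorem. In that case one block of $M$ has size at least $m+1$. Then $\chi'$ is also a Theta character for a Levi subgroup $GL_{m+1}\times GL_1^{n-m-1}$, whose Theta representations are not generic. This proves (a).

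\subsection{The proof in the case of the classical groups}
Let $V$ be the standard representation of $\mathfrak g^\vee$. There are five cases.
$$\begin{array}{c|c|c|c|c|c}
&G&m&\mathfrak g^\vee&R&d\\ \hline
1&B_n&\text{odd}&\mathfrak{sp}_{2n}&Sym^2V&m\\
2&B_n&\text{even}&\mathfrak{so}_{2n+1}&V&m/2\\
3&C_n&\text{odd}&\mathfrak{so}_{2n+1}&\wedge^2V&m\\
4&C_n&\text{even}&\mathfrak{sp}_{2n}&\wedge^2V/\C&m/2\\
5&D_n&\text{any}&\mathfrak{so}_{2n}&\wedge^2V&m
\end{array}$$
Let $\lambda_1\ge\lambda_2$ be the two largest Jordan block sizes of a nilpotent element. In cases 1 and 2, the element fails to be small if and only if $\lambda_1\ge m+1$. In cases 3, 4 and 5, it fails to be small if and only if $\lambda_1\ge d+2$ or $\lambda_1=\lambda_2=d+1$.

Let $\pi_\chi$ be non-generic. Lift the image of $s$ in the adjoint group to $SO(V)$ or $Sp(V)$. The group $M^\vee$ has general linear factors, on which $e$ is regular, and a classical factor acting on $V_0\subset V$. If $e$ is not small on a general linear factor, we conclude as for $GL_n$. So by \eqref{her} we may assume that $e$ is not small on $V_0$. From now on $\lambda_1,\lambda_2$ refer to $V_0$.

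By minimality, $V_0=V_+\oplus V_-$, where $u=\pm1$ on $V_\pm$, and $e$ has Jordan blocks of distinct sizes on each summand. These sizes are odd in the orthogonal case and even in the symplectic case. In both cases $\dim V_-$ is even.

Fix a largest block, in $V_+$ if possible. Let $E$ be spanned by the vectors of positive $h$-weight in the other blocks, together with maximal isotropic subspaces of their zero weight spaces in $V_+$ and in $V_-$. Then $E$ is isotropic and stable under $s$ and $e$. On $E^\perp/E$ the element $e$ is regular, of type $(\lambda_1)$ or $(\lambda_1,1)$, unless $\mathfrak g^\vee=\mathfrak{so}_{2n+1}$ and the block lies in $V_-$.

Choose $B'$ to stabilize $E$. Apart from that exception, $\chi'$ is a Theta character for the Levi subgroup with classical factor on $E^\perp/E$. The corresponding Theta representation is non-generic, unless we are in one of the cases 3, 4, 5 with $\lambda_1=\lambda_2=d+1$. In case 3 this cannot happen, because $d+1$ is even. So the Conjecture can fail only in the following situations.

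(i) We are in case 2 or 3, and $V_-$ has a block of size at least $\lambda$, where $\lambda$ is the least odd integer greater than $m$. This requires $2n\ge\lambda+1$.

(ii) We are in case 4 or 5, and both $V_+$ and $V_-$ have a block of size $d+1$. In case 4 this requires $d$ odd and $n\ge d+1$. In case 5 it requires $d$ even and $n\ge d+2$.

These are the ranges stated in (b). For positive real $\chi$ we have $V_-=0$, and neither situation occurs.

Conversely, assume that we are in one of these ranges. In (i), take $V_-$ of type $(\lambda,1)$ and $V_+$ of dimension one. In (ii), take $V_+$ and $V_-$ both of type $(d+1)$ in case 4, and both of type $(d+1,1)$ in case 5. Let $s$ act on $V_\pm$ as $\pm q^{h/2}$, and with unitary eigenvalues in general position on the rest of $V$. Choose $\chi$ in this Weyl orbit with $e\in V_\chi$. Then $\pi_\chi$ is not generic.

Suppose that a conjugate of $s$ is a Theta character for a Levi subgroup $M'$. Each simple factor of its dual Lie algebra is then conjugate into the orthogonal or symplectic algebra of $V_+$ or of $V_-$. In (ii), all nilpotent elements of these two algebras are small. In (i), a Levi factor of $\mathfrak{so}_{2n+1}$ lying in $\mathfrak{so}(V_-)$ is $\mathfrak{sl}_k$ with $k\le(\lambda+1)/2\le m$, and its nilpotent elements are small. In both situations $\Theta_{M'}$ is generic, so the Conjecture fails. This proves (b).

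\subsection{The proof in the case of the exceptional groups}
In all the cases of (c) we have $r_\alpha=m$ for every $\alpha$. Let $s=q^{h/2}$, where $h$ is the dominant neutral element of the subregular orbit. Then $V_\chi$ contains a subregular element. The table gives the value $a$ of the highest root on $h/2$ (see \cite[\S13.1]{Ca}), and the largest Coxeter number $b$ of a simple factor of a proper Levi subgroup.
$$\begin{array}{c|ccccc}
&G_2&F_4&E_6&E_7&E_8\\ \hline
a&2&7&8&13&23\\
b&2&6&8&12&18
\end{array}$$
By Theorem \ref{th1}, $\pi_\chi$ is not generic when $m\le a$. The Theta representations of all proper Levi subgroups are generic when $m\ge b$. Since $s$ is not regular, it is not conjugate to a Theta character of $G$. Hence the Conjecture fails when $b\le m\le a$. This proves (c) and completes the proof of Theorem \ref{th3}.

We end with the complete list for $G_2^{(2)}$. In the coordinates of \cite{Gi}, put $x=\chi_2(\varpi)^2$ and $y=\chi_1\chi_2^{-1}(\varpi)^2$. The short positive roots of $G^\vee$ take the values $x,xy,x^2y$ at $s$, and the long ones take the values $y,x^3y,x^3y^2$. Only the regular and the subregular orbits fail to be small. The regular orbit gives $x=y=q$.

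For the subregular orbit, $u$ lies in the reductive centralizer $S_3$. If $u$ has order $2$, the $q$-eigenspace of $\Ad(s)$ is spanned by two orthogonal root spaces. If $u$ has order $3$, it is spanned by two long root spaces at angle $2\pi/3$. In either case both roots must be positive. If $u=1$, the eigenspace is the space of binary cubics. Its Borel stable subspace $V_\chi$ meets the open orbit exactly when it has dimension at least three, and it then contains two orthogonal root spaces. Solving these conditions, we find that $\pi_\chi$ is not generic exactly when $(x,y)$ is one of
$$(q,q),\quad(q,\pm q^{-1}),\quad(\pm1,q),\quad(-1,-q),\quad(\omega^{\pm1},q),$$
where $\omega$ is a primitive cube root of unity. The three Whittaker values computed in \cite{Gi} do vanish at all eight points. The first point is the Theta character, and the other seven are counterexamples to Conjecture \ref{conj}. The points $(q,q^{-1})$ and $(1,q)$ are the characters $(1,|\cdot|^{-1/2})$ and $(|\cdot|^{-1/2},1)$ left open in \cite{Gi}.

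\end{document}
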